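\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\tikzset{vertex/.style={inner sep=1.8pt, circle, fill=black},
emvertex/.style={inner sep=1.8pt, circle, draw, fill=white}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Planar graphs without adjacent triangles have fractional chromatic number bounded away from four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelly, Kolichala, McFarland and Su~\cite{KKMS} proved that an $n$-vertex planar graph without $4$-cycles has an independent set of size at least $30n/119$, and conjectured that the fractional chromatic number of these graphs is bounded away from $4$. We prove the conjecture, even for all planar graphs in which no two triangles share an edge, and we raise the bound on the independence number to $9n/35$.
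\end{abstract}

The Four Color Theorem~\cite{AH,AHK} guarantees that every planar graph $G$ with $n$ vertices has independence number $\alpha(G)\ge n/4$. Equality holds for $K_4$, but one expects a better bound when triangles are scarce. Kelly, Kolichala, McFarland and Su confirmed this for graphs without $4$-cycles. (Our graphs are simple, and forbidden subgraphs need not be induced.)

\begin{theorem}[Kelly, Kolichala, McFarland and Su~\cite{KKMS}]\label{thm-kkms}
Every $n$-vertex planar graph $G$ without $4$-cycles satisfies $\alpha(G)\ge 30n/119$.
\end{theorem}

The weighted version of the problem is captured by the \emph{fractional chromatic number} $\chi_f(G)$. This is the least $r$ for which some random independent set contains each vertex of $G$ with probability at least $1/r$. Clearly $n/\alpha(G)\le\chi_f(G)\le\chi(G)$. Kelly et al.\ conjectured that for some $\varepsilon>0$, all planar graphs without $4$-cycles satisfy $\chi_f\le 4-\varepsilon$. They also asked for such a bound when no triangle shares an edge with another cycle of length three or five. Call two distinct triangles \emph{adjacent} if they share an edge. Adjacent triangles occur in neither of the two classes, so our main result settles both questions.

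\begin{theorem}\label{thm-main}
If $G$ is a planar graph without adjacent triangles, then $\chi_f(G)\le 4-10^{-7}$.
\end{theorem}

No weaker restriction given by a single forbidden subgraph has this effect. Let $K_4^-$ be the graph formed by two adjacent triangles.

\begin{corollary}\label{cor-dich}
Let $H$ be a graph. The fractional chromatic number of planar graphs not containing $H$ is bounded by a constant smaller than $4$ if and only if $H$ is a subgraph of $K_4^-$.
\end{corollary}

The same tools give two results on unweighted independent sets. The first applies to all planar graphs.

\begin{theorem}\label{thm-few}
Let $G$ be an $n$-vertex planar graph in which $s$ vertices lie in at most two triangles each. Then $\alpha(G)\ge n/4+s/(3\cdot 10^7)$. Moreover, if $G$ has $t$ triangles, then $s\ge n-t$.
\end{theorem}

The second improves Theorem~\ref{thm-kkms}, as well as the bound $9n/34$ obtained in~\cite{KKMS} for the other class.

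\begin{theorem}\label{thm-edges}
If $G$ is a planar graph with $n$ vertices, $m$ edges and no adjacent triangles, then $\alpha(G)\ge (6n-m)/15$. In particular, $\alpha(G)\ge 9n/35$ if $G$ has no $4$-cycles, and $\alpha(G)\ge 4n/15$ if no triangle of $G$ shares an edge with another cycle of length three or five.
\end{theorem}

We place these results among the earlier ones. To our knowledge, the best previous bound on $\chi_f$ for planar graphs without $4$-cycles was $4$. If $5$-cycles are excluded as well, Dvo\v{r}\'ak and Hu~\cite{DH45} proved $\chi_f\le 11/3$, and Xu and Zhu~\cite{XZ} lowered this to $7/2$. Zhou~\cite{Zhou} obtained the sharp bound $31/10$ for claw-free planar graphs without $4$-cycles. A conjecture of Sun, Yang, Lin and Song~\cite{SYLS} on planar Ramsey numbers amounts to saying that the optimal bound in Theorem~\ref{thm-kkms} is $5n/16$; see~\cite{Zhou}. We do not resolve that conjecture, and we expect the constant in Theorem~\ref{thm-main} to be far from optimal.

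Our starting point is the reduction with which Dvo\v{r}\'ak, Masa\v{r}\'{\i}k, Mus\'{\i}lek and Pangr\'ac~\cite{DMMP} determined the triangle-free planar graphs of smallest independence number. They delete a vertex and identify two of its neighbors, so that an independent set of the reduced graph can be enlarged whether or not it contains the merged vertex. In our setting such identifications create adjacent triangles, and induction is not available. We therefore reduce only once, at many vertices simultaneously, and apply the Four Color Theorem to the result. Each deleted vertex then receives two colors.

Averaging colorings in which some vertices get extra colors is an idea of Hilton, Rado and Scott~\cite{HRS}. It was developed for triangle-free planar graphs by Dvo\v{r}\'ak, Sereni and Volec~\cite{DSV} and by Dvo\v{r}\'ak and Hu~\cite{DH5}. The main difficulty here comes from vertices of large degree. A vertex in many triangles can get a second color only if some of its neighbors are left uncolored, and we need to spread these losses so that every vertex still gains on average.

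\section{The extremal graphs}

Two small graphs mark the limits of our results. One is $K_4$, which has four triangles and independence number one. The other is the square antiprism.

\begin{definition}
The graph $C_8^2$ has vertex set $\mathbb{Z}_8$, and two of its vertices are adjacent if they differ by $\pm1$ or $\pm2$.
\end{definition}

To draw $C_8^2$ in the plane, place the $4$-cycle on the even vertices inside the $4$-cycle on the odd vertices, and let the remaining edges zigzag between them. Three pairwise non-adjacent vertices would cut $\mathbb{Z}_8$ into three intervals of length at least three, so $\alpha(C_8^2)=2$. Each neighborhood induces a path with three edges. Hence $C_8^2$ does not contain $K_4$, and it has eight triangles.

Both graphs satisfy $\alpha=n/4$ and $\chi_f=4$, and in both of them every vertex lies in exactly three triangles. Their disjoint unions show that ``two triangles'' cannot be replaced by ``three triangles'' in Theorem~\ref{thm-few}, and that a planar graph with $n$ vertices and $n$ triangles can have independence number $n/4$.

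\section{Reducible configurations}

Let $v$ be a vertex of a plane graph $G$, and let $N(v)$ be the set of its neighbors. An \emph{arc} at $v$ is a possibly empty set of neighbors that are consecutive in the cyclic order around $v$.

\begin{definition}
A \emph{configuration} at $v$ is a partition of $N(v)$ into three possibly empty sets $A_v$, $B_v$ and $Z_v$ such that
\begin{itemize}
\item $A_v$ and $B_v$ are independent sets of $G$, and
\item $N(v)$ can be split into two arcs, one containing $A_v$ and the other containing $B_v$.
\end{itemize}
The vertices of $Z_v$ are \emph{discarded} by the configuration.
\end{definition}

The corresponding reduction deletes $v$ and $Z_v$, and merges each of $A_v$ and $B_v$ into a single vertex; see Figure~\ref{fig-red}. It can accommodate two triangles at $v$ without discarding anything.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\node[emvertex,label=above:$v$] (v) at (0,0) {};
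\node[vertex,label=left:$a$] (a) at (-1.2,-0.7) {};
\node[vertex,label=left:$b$] (b) at (-1.2,0.7) {};
\node[vertex,label=right:$c$] (c) at (1.2,0.7) {};
\node[vertex,label=right:$d$] (d) at (1.2,-0.7) {};
\draw (v)--(a)--(b)--(v)--(c)--(d)--(v);
\node at (2.8,0) {$\longrightarrow$};
\node[vertex,label=right:{$A_v=\{b,c\}$}] (x) at (4.2,0.7) {};
\node[vertex,label=right:{$B_v=\{a,d\}$}] (y) at (4.2,-0.7) {};
\draw (x)--(y);
\end{tikzpicture}
\caption{The reduction at a vertex contained in two triangles.}\label{fig-red}
\end{figure}

\begin{lemma}\label{lem-conf}
Let $v$ be a vertex of a plane graph and let $Z\subseteq N(v)$. If $N(v)\setminus Z$ induces at most two edges, then there is a configuration at $v$ with $Z_v=Z$.
\end{lemma}
\begin{proof}
Let $F$ be the set of edges induced by $N(v)\setminus Z$. If $F=\emptyset$, take $A_v=\emptyset$. If $F\neq\emptyset$ and some vertex $b$ is incident with all edges of $F$, take $A_v=\{b\}$.

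Otherwise, $F$ consists of two disjoint edges $ab$ and $cd$. The edge $cd$ lies on one side of the triangle $vab$, so we can choose the notation so that $a,b,c,d$ appear around $v$ in this order. Let $A_v$ consist of the vertices outside $Z$ in the arc from $b$ to $c$ that avoids $a$ and $d$.

In each case, put $B_v=N(v)\setminus(Z\cup A_v)$. Every edge of $F$ joins $A_v$ to $B_v$, so both sets are independent, and the condition on arcs holds by construction.
\end{proof}

We will perform many reductions at once. Planarity is never an obstacle to this.

\begin{lemma}\label{lem-planar}
Let $Q$ be an independent set in a plane graph $G$, with a configuration at each of its vertices. For $v\in Q$, let $A'_v\subseteq A_v$ and $B'_v\subseteq B_v$. Let $G'$ be obtained from $G-Q$ by merging each non-empty set $A'_v$ or $B'_v$ into one vertex, where intersecting sets end up in the same vertex. Then $G'$ is planar, possibly with loops and parallel edges.
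\end{lemma}
\begin{proof}
Split each $v\in Q$ into two non-adjacent vertices, one for each of the two arcs of its configuration. This can be done in the plane. At the new vertices, keep only the edges leading to $A'_v$ and $B'_v$, respectively. Delete the new vertices that are now isolated. Contracting the connected subgraphs formed by the edges at the remaining new vertices produces $G'$.
\end{proof}

What can go wrong is that a chain of identifications merges two adjacent vertices. The next definition rules this out.

\begin{definition}
A set $Q$ of vertices of a plane graph $G$, with a configuration at each of them, is \emph{compatible} if $Q$ is independent and $V(G)\setminus Q$ has a partition into independent sets such that each non-empty set $A_v$ or $B_v$ with $v\in Q$ is contained in one part.
\end{definition}

Subsets of compatible sets are compatible, since the omitted vertices can be added to the partition as singletons.

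\begin{lemma}\label{lem-red}
Let $Q$ be a compatible set in a plane graph $G$, and let $Z=\bigcup_{v\in Q}Z_v$. Then $G$ has independent sets $I_1,\ldots,I_4$ such that every vertex outside $Z$ belongs to at least one of them and every vertex of $Q$ belongs to at least two.
\end{lemma}
\begin{proof}
As $Q$ is independent, it is disjoint from $Z$. Apply Lemma~\ref{lem-planar} with $A'_v=A_v\setminus Z$ and $B'_v=B_v\setminus Z$, and delete $Z$ from the resulting graph. Vertices that get merged lie in the same part of the partition certifying that $Q$ is compatible. Hence no loops arise, and the reduced graph is $4$-colorable by the Four Color Theorem.

This yields a proper $4$-coloring of $G-(Q\cup Z)$ in which each of the sets $A'_v$ and $B'_v$ is monochromatic. Thus at most two colors appear on the neighbors of any $v\in Q$. Add $v$ to two color classes that contain none of its neighbors. The classes remain independent, because no two vertices of $Q$ are adjacent.
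\end{proof}

\begin{corollary}\label{cor-red}
If $Q$ is a compatible set in an $n$-vertex plane graph $G$ and its configurations discard no vertices, then $\alpha(G)\ge (n+|Q|)/4$.
\end{corollary}

\section{Combining the configurations}

The aim of this section is to find a random compatible set that contains each vertex with constant probability. When the degrees are bounded, vertices at pairwise distance at least three would do. In general, we have to let the chosen vertices share neighbors.

Every planar graph has an orientation with all outdegrees at most three. Indeed, any $k$ edges are incident with at least $k/3$ vertices, so Hall's theorem assigns each edge to one of its ends so that no vertex receives more than three edges. The following lemma allows us to share only outneighbors. Its proof uses one step of the transitive fraternal augmentation of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}.

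\begin{lemma}\label{lem-private}
Let $G$ be a planar graph oriented with all outdegrees at most three. Then $V(G)$ can be partitioned into independent sets $P_1,\ldots,P_{36}$ such that for every $i$ and every $v\in P_i$, no inneighbor of $v$ has a neighbor in $P_i\setminus\{v\}$.
\end{lemma}
\begin{proof}
Let $H$ be the graph on $V(G)$ in which distinct vertices $v$ and $v'$ are adjacent if they are adjacent in $G$, or if an inneighbor of one of them is adjacent in $G$ to the other. We need to show that $H$ is $36$-colorable. For a non-empty set $U\subseteq V(G)$, the edges of $H[U]$ are of the following kinds.
\begin{itemize}
\item Edges of $G$. There are at most $3|U|$ of them.
\item Pairs joined by a directed path $v'\to x\to v$. At most nine such paths start at each vertex, so there are at most $9|U|$ of these pairs.
\item Pairs of outneighbors of a vertex $x\in U$. There are at most $3|U|$ of them.
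\item Pairs of outneighbors of a vertex $x\notin U$. Consider the subgraph of $G$ formed by $U$ and the edges directed from $V(G)\setminus U$ to $U$. In it, every vertex outside $U$ has degree at most three, and replacing it by a clique on its neighbors preserves planarity. Hence these pairs form a planar graph on $U$, and there are fewer than $3|U|$ of them.
\end{itemize}
Thus $H[U]$ has fewer than $18|U|$ edges, and so it has a vertex of degree at most $35$. Since this holds for every $U$, we can color $H$ greedily with $36$ colors.
\end{proof}

Once the inneighbors are merged, each configuration has bounded size. We can then use the random choice of independent sets in sparse graphs due to Lokshtanov, Panolan, Saurabh, Sharma and Zehavi~\cite{LPSSZ}. From now on, let
$$p=\frac{1}{7\cdot 10^6}.$$

\begin{lemma}\label{lem-select}
Let $G$ be a plane graph, let $S\subseteq V(G)$, and fix a configuration at each vertex of $S$. There is a random compatible set $Q\subseteq S$ such that $\Pr[v\in Q]=p$ for every $v\in S$.
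\end{lemma}
\begin{proof}
Orient $G$ with outdegrees at most three, and let $P_1,\ldots,P_{36}$ be given by Lemma~\ref{lem-private}. Choose $i\in\{1,\ldots,36\}$ uniformly at random and put $P=P_i\cap S$. For $v\in P$, let $A'_v$ and $B'_v$ be the sets of inneighbors of $v$ in $A_v$ and $B_v$, respectively. By Lemma~\ref{lem-private}, these sets contain no neighbor of any other vertex of $P$. In particular, they are pairwise disjoint over all $v\in P$. They are also independent, so merging each of them in $G-P$ creates no loops. Let $G^*$ be the resulting graph with parallel edges suppressed. It is planar by Lemma~\ref{lem-planar}.

For $v\in P$, let $A^*_v$ and $B^*_v$ be the images of $A_v$ and $B_v$ in $G^*$. No outneighbor of $v$ takes part in any identification. Therefore the preimages of $A^*_v$ and $B^*_v$ are exactly $A_v$ and $B_v$, and $A^*_v$ and $B^*_v$ are disjoint independent sets of $G^*$. Together they consist of at most three outneighbors of $v$ and at most two further vertices, so
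$$|A^*_v|+|B^*_v|\le 5.$$

Now orient $G^*$ afresh with outdegrees at most three. Independently for each vertex of $G^*$, give it the label $a$ with probability $1/5$, the label $b$ with probability $1/5$, and no label otherwise. Let $A^*$ be the set of vertices with label $a$ that have no outneighbor with label $a$. Define $B^*$ in the same way for the label $b$. These are disjoint independent sets of $G^*$, and hence their preimages $A$ and $B$ are disjoint independent sets of $G-P$. Let
$$Q'=\{v\in P: A_v\subseteq A\text{ and }B_v\subseteq B\}.$$
The partition of $V(G)\setminus Q'$ into $A$, $B$ and singletons shows that $Q'$ is compatible.

Fix $v\in S$ and condition on the choice of $i$ with $v\in P_i$, which has probability $1/36$. For $v$ to belong to $Q'$, the vertices of $A^*_v$ must get the label $a$ and those of $B^*_v$ the label $b$. This happens with probability at least $5^{-5}$. In addition, at most $15$ conditions of the form ``the outneighbor $y$ does not have the label $\ell$'' must hold. If $y\in A^*_v\cup B^*_v$, such a condition already follows from the prescribed labels, since $A^*_v$ and $B^*_v$ are independent. Any other vertex avoids one given label with probability $4/5>(3/5)^{1/2}$, and avoids both labels with probability $3/5$. As the labels are chosen independently,
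$$\Pr[v\in Q']\ge\frac1{36}\cdot\frac{1}{5^{5}}\cdot\Bigl(\frac35\Bigr)^{15/2}>\frac{3^8}{36\cdot 5^{13}}>p.$$
Finally, obtain $Q$ by retaining each $v\in Q'$ independently with probability $p/\Pr[v\in Q']$.
\end{proof}

\section{Unavoidability}

We next show that if a planar graph has no adjacent triangles, then there are configurations at all of its vertices that discard each vertex less than once on average. The input from Euler's formula is the following standard estimate.

\begin{lemma}\label{lem-euler}
An $n$-vertex planar graph without adjacent triangles has at most $4n/5$ triangles.
\end{lemma}
\begin{proof}
We can assume that the graph is connected and that $n\ge4$. Let $m$ be its number of edges. The triangles are edge-disjoint, so there are at most $m/3$ of them. In a plane drawing, distinct faces of length three are bounded by distinct triangles, and all other faces have length at least four. There are $m-n+2$ faces, and thus $2m\ge 4(m-n+2)-m/3$. This gives $m<12n/5$, and the claim follows.
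\end{proof}

A \emph{corner} at $v$ is a pair $(v,T)$, where $T$ is a triangle containing $v$. The corners at $v$ correspond to the edges induced by $N(v)$. By Lemma~\ref{lem-conf}, two of them cost nothing, and each further corner $(v,T)$ can be paid for by discarding a vertex of $T$ other than $v$. Rather than prescribing discharging rules for these payments, we obtain them from Hall's theorem.

\begin{lemma}\label{lem-hall}
Let $J$ be a set of corners in a planar graph $G$ without adjacent triangles. Let
$$X=\{v:(v,T)\in J\}\qquad\text{and}\qquad Y=\bigcup_{(v,T)\in J}\bigl(V(T)\setminus\{v\}\bigr).$$
Then $5|J|\le 10|X|+4|Y|$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the set of triangles that occur in $J$. For $T\in\mathcal T$, let $X_T=\{v:(v,T)\in J\}$. All triangles of $\mathcal T$ lie in $G[X\cup Y]$, so Lemma~\ref{lem-euler} gives
$$|\mathcal T|\le\tfrac45\bigl(|X\setminus Y|+|Y|\bigr).$$

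If $|X_T|\ge2$, then $X_T\subseteq X\cap Y$. For each such $T$, choose a path in $T$ with vertex set $X_T$, and let $F$ be the union of these paths. The triangles of $G$ are edge-disjoint, so the paths are edge-disjoint and $F$ contains at most two edges of any triangle of $G$. Hence $F$ is a triangle-free planar graph with all vertices in $X\cap Y$, and
$$\sum_{T\in\mathcal T}\bigl(|X_T|-1\bigr)=|E(F)|\le 2|X\cap Y|.$$
Adding the two inequalities, we get
$$|J|\le\tfrac45|X\setminus Y|+2|X\cap Y|+\tfrac45|Y|\le 2|X|+\tfrac45|Y|.\qedhere$$
\end{proof}

\begin{corollary}\label{cor-unav}
Let $G$ be a plane graph without adjacent triangles. For each $v\in V(G)$ and $j\in\{1,\ldots,5\}$, there is a configuration $(A^j_v,B^j_v,Z^j_v)$ at $v$ such that every vertex of $G$ belongs to $Z^j_v$ for at most four pairs $(v,j)$.
\end{corollary}
\begin{proof}
Give each corner five \emph{tokens}, and give each vertex ten \emph{free slots} and four \emph{paid slots}. A token of the corner $(v,T)$ may be placed in a free slot of $v$, or in a paid slot of a vertex of $T$ other than $v$. Consider any set of tokens, and let $J$ be the set of their corners. There are at most $5|J|$ tokens in the set, and in the notation of Lemma~\ref{lem-hall}, exactly $10|X|+4|Y|$ slots are available to them. By that lemma and Hall's theorem, all tokens can be placed in distinct slots.

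We now number the tokens. For a vertex $v$, list the at most ten tokens in its free slots so that the tokens of each corner are consecutive, and number them $1,2,3,4,5,1,2,\ldots$ along the list. Each number is used at most twice, and tokens of the same corner get different numbers. Extend the numbering so that the five tokens of each corner carry the numbers $1,\ldots,5$.

Let $Z^j_v$ be the set of vertices whose paid slots contain a token with number $j$ of a corner at $v$. Then $Z^j_v\subseteq N(v)$, and $Z^j_v$ meets all but at most two of the triangles containing $v$. Thus $N(v)\setminus Z^j_v$ induces at most two edges, and Lemma~\ref{lem-conf} supplies the configuration. Each vertex has only four paid slots, so it belongs to $Z^j_v$ for at most four pairs $(v,j)$.
\end{proof}

\section{Independent sets}

It remains to put the pieces together. In each proof, we fix a plane drawing of $G$.

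\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take the configurations from Corollary~\ref{cor-unav} and choose $j\in\{1,\ldots,5\}$ uniformly at random. Let $Q$ be the random compatible set given by Lemma~\ref{lem-select} for $S=V(G)$ and the configurations $(A^j_v,B^j_v,Z^j_v)$. Let $I_1,\ldots,I_4$ be the independent sets obtained from $Q$ by Lemma~\ref{lem-red}, and let $I$ be one of them chosen uniformly at random.

A vertex $x$ belongs to at least
$$1+|Q\cap\{x\}|-\bigl|\{v\in Q:x\in Z^j_v\}\bigr|$$
of the sets $I_1,\ldots,I_4$. Given $j$, each vertex is in $Q$ with probability exactly $p$. Since $x\in Z^j_v$ for at most four pairs $(v,j)$, the displayed quantity has expectation at least $1+p-\frac45p$. Hence $\Pr[x\in I]\ge(1+p/5)/4$, and
$$\chi_f(G)\le\frac{4}{1+p/5}=4-\frac{4}{35\cdot10^6+1}<4-10^{-7}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dich}]
If $H$ is a subgraph of $K_4^-$, then graphs not containing $H$ have no adjacent triangles, and Theorem~\ref{thm-main} applies. Otherwise, either $H$ is not a subgraph of $K_4$, or $H=K_4$. In the first case $K_4$, and in the second case $C_8^2$, is a planar graph that does not contain $H$ and has fractional chromatic number $4$.
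\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-few}]
Let $S$ be the set of vertices lying in at most two triangles. By Lemma~\ref{lem-conf}, each of them has a configuration that discards nothing. By Lemma~\ref{lem-select}, some compatible subset of $S$ has size at least $ps$, and Corollary~\ref{cor-red} gives $\alpha(G)\ge n/4+ps/4\ge n/4+s/(3\cdot10^7)$. Counting corners shows that $3t\ge3(n-s)$.
\end{proof}

The last proof follows the induction on vertices and edges used in~\cite{KKMS}. We choose different coefficients and finish with Corollary~\ref{cor-red}.

\begin{proof}[Proof of Theorem~\ref{thm-edges}]
Suppose that $G$ is a counterexample to the inequality $15\alpha(G)\ge6n-m$ with the fewest vertices. Then $G$ is connected. Deleting a vertex of degree at least six does not decrease $6n-m$, so $G$ has maximum degree at most five.

Let $\delta$ be the minimum degree of $G$, and let $v$ be any vertex of degree $\delta$. Let $\tau$ be the number of triangles containing $v$. They are edge-disjoint, so $\tau\le\lfloor\delta/2\rfloor$. Deleting $v$ and its neighbors removes $\delta+1$ vertices and $M=\sum_{u\in N(v)}\deg(u)-\tau$ edges, and $v$ can be added to any independent set of the remaining graph. By minimality,
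$$15\alpha(G)\ge 6(n-\delta-1)-(m-M)+15=6n-m+M-(6\delta-9).$$
Since $G$ is a counterexample, we have
$$\delta^2-\lfloor\delta/2\rfloor\le M\le6\delta-10.$$
For $\delta\le5$, this is possible only if $\delta\in\{3,4\}$ and both inequalities are equalities. Thus all neighbors of $v$ have degree $\delta$, and $\tau=\lfloor\delta/2\rfloor$. As $G$ is connected, it is $\delta$-regular, and each of its vertices lies in exactly $\lfloor\delta/2\rfloor$ triangles.

If $\delta=3$, then $G\neq K_4$ is $3$-colorable by Brooks' theorem. Hence $\alpha(G)\ge n/3>(6n-m)/15$, which is a contradiction.

If $\delta=4$, then each vertex has four neighbors and at most eight vertices at distance two. We can therefore greedily choose a set $Q$ of at least $n/13$ vertices at pairwise distance at least three. By Lemma~\ref{lem-conf}, each of them has a configuration that discards nothing. Their neighborhoods are disjoint, so $Q$ is compatible. Corollary~\ref{cor-red} gives $\alpha(G)\ge7n/26>4n/15=(6n-m)/15$, again a contradiction. This proves the inequality.

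The two special cases are trivial for $n\le3$. For $n\ge4$, we use the following edge counts from~\cite{KKMS}. A planar graph without $4$-cycles has at most $15(n-2)/7$ edges. A planar graph in which no triangle shares an edge with another cycle of length three or five has at most $2(n-2)$ edges. Substituting these bounds gives $\alpha(G)\ge9n/35$ and $\alpha(G)\ge4n/15$, respectively.
\end{proof}

\end{document}
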